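\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Verlinde Bundles in Every Degree\\ and for Every Reductive Group}
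\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{enumerate}
\item[\S 1.] Theta bundles and holonomy
\item[\S 2.] Twisting by the center
\item[\S 3.] A Galois covering
\item[\S 4.] Proof of Theorems 1 and 2
\item[\S 5.] Positive characteristic
\end{enumerate}

Let $C$ be a smooth complex projective curve of genus $g\ge1$ with Jacobian $J$. Let $M(n,d)$ be the moduli space of semistable bundles of rank $n$ and degree $d$, let $SM(n,L)$ be the locus with determinant $L$, and put $h=\gcd(n,d)$. A bundle $F$ of rank $n/h$ and slope $g-1-d/n$ defines a theta bundle $\theta_F=\det R\Gamma(E\otimes F)^{-1}$ on $M(n,d)$. Donagi and Tu \cite{DT} proved that, for $k\ge1$,
\begin{equation}\label{DT}
h^0(SM(n,L),\theta_F^k)\cdot k^g=h^0(M(n,d),\theta_F^k)\cdot h^g .
\end{equation}
The two spaces are a fiber and the space of sections of one vector bundle, the {\it Verlinde bundle} $\bE=\det_*\theta_F^k$. Thus (\ref{DT}) gives the ratio of two invariants of $\bE$. We determine $\bE$ itself for all $n,d,k$, and then do the same for every reductive group.

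Fix a point $o\in C$ and a theta characteristic $\kappa$. Use $o$ to identify $\Pic^d(C)$ with $J$, and let $\theta_\kappa$ be the theta bundle on $J$ defined by $\kappa$. Changing $F$ only translates $\bE$, so we take $\det F=\kappa^{n/h}(-\frac dh\,o)$. Put
$$\ell=kn/h,\qquad N=n+\ell,\qquad e=\gcd(n,\ell),\qquad a=n/e,\qquad b=\ell/e.$$
For $\xi\in\Pic^0(J)=J$ there is a unique simple bundle $W_\xi$ on $J$ whose pullback under multiplication by $a$ is a sum of copies of $\theta_\kappa^{ab}\otimes\xi$. For $m\mid e$ define
\begin{equation}\label{sm}
s_m=(-1)^{d(n-1)}\Big(\frac nN\Big)^g\sum_I \exp\Big(\frac{2\pi i d}{n}\sum_{u\in I}u\Big)
\prod_{u\in I,\ v\notin I}\Big|2\sin\frac{\pi(u-v)}N\Big|^{g-1},
\end{equation}
where $I$ runs over the $n$-element subsets of $\ZZ/N$ with $I+N/m=I$. For $f\mid e$ define
$$w_f(\xi)=\begin{cases}
1&\text{if $abf(e-1)$ is even and $\xi^f=\cO$,}\\
2^{-g}(-1)^{h^0(\kappa\otimes\xi^f)}&\text{if $abf(e-1)$ is odd and $\xi^{2f}=\cO$,}\\
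0&\text{otherwise.}\end{cases}$$

\begin{thm}\label{GL}
For all $n,k\ge1$ and all $d$, we have $\bE\simeq\bigoplus_{\xi^e=\cO}W_\xi^{\oplus m_\xi}$, where
$$m_\xi=\frac1{a^g}\sum_{f\mid e}\frac{w_f(\xi)}{f^{2g}}\sum_{r\mid f}{\rm mob}(f/r)\,s_{e/r}$$
and ${\rm mob}$ is the M\"obius function.
\end{thm}

Each $W_\xi$ has rank $a^g$ and $h^0(W_\xi)=b^g$. Since $b/a=k/h$, formula (\ref{DT}) holds summand by summand.

Popa \cite{Po} introduced the Verlinde bundles and showed that they split after an isogeny. The closest earlier results are Oprea's. He found the splitting type on elliptic curves \cite{O1}, and in higher genus for degree zero \cite{O2}. Related refinements of the Verlinde numbers appear in \cite{AM,B2,Bl}. The duality conjectured in \cite{DT} was proved in \cite{Be,MO}; we do not use it.

Now let $G$ be a connected reductive group with maximal torus $T$ and cocharacter lattice $\Lambda$. Let $\bar\Lambda$ be the cocharacter lattice of $G/[G,G]$, and let $\M$ be any component of the stack $\Bun_G$. Represent its topological type by some $\delta\in\Lambda$ with $|\alpha(\delta)|\le1$ for all roots $\alpha$. There are maps
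$$J\otimes\Lambda\ \stackrel{j}{\longrightarrow}\ \M\ \stackrel{\det}{\longrightarrow}\ B=J\otimes\bar\Lambda ,$$
where $j$ sends a $T$-bundle $P$ to the $G$-bundle induced by $P(\delta o)$, and $\det$ is normalized by $\det j(0)=0$.

A projectively flat bundle $E$ on an abelian variety is determined by its slope $c_1(E)/\rk E$ and its {\it character} $\hol_E$, the trace of its holonomy along closed geodesics (Section 1). For a line bundle these are the Appell--Humbert data. The next theorem computes them for $\det_*\cL$ from those of the line bundle $j^*\cL$. The remaining symbols are defined in the list below.

\begin{thm}\label{G}
Let $\cL$ be a line bundle on $\M$ of level $\ell\ge0$ on which the connected center of $G$ acts trivially. Then $R^i\det_*\cL=0$ for $i>0$, and $\bE=\det_*\cL$ is projectively flat. Its slope $\beta$ is the restriction of $c_1(j^*\cL)$ to $H_\RR\otimes\Lambda_0$. Its character at $y\in H\otimes\bar\Lambda$ is
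$$\hol_\bE(y)=\frac1{|\pi_1[G,G]|^{2g}}\sum_{x\mapsto y}\hol_{j^*\cL}(x)\,\epsilon(x)
\sum_{\nu\in P_\ell^x}e^{2\pi i\nu(\delta)}D_\nu^{\,g-1}.$$
Here $x$ runs over the lifts of $y$ to $H\otimes\Lambda$, taken modulo $H\otimes Q^\vee$.
\end{thm}

All other line bundles have $\det_*\cL=0$, so Theorem \ref{G} describes every Verlinde bundle.

\begin{cor}\label{coh}
In Theorem \ref{G}, suppose $\beta$ has $i_0$ negative eigenvalues and a kernel of complex dimension $r$. Let $Y_0=(H\otimes\bar\Lambda)\cap\ker\beta$, and let $\Pf\beta$ be the Pfaffian of $\beta$ on $(H\otimes\bar\Lambda)/Y_0$. Then for all $i$,
$$h^i(\M,\cL)=\binom r{i-i_0}\cdot|\Pf\beta|\cdot\big(\text{mean value of $\hol_\bE$ on $Y_0$}\big).$$
\end{cor}

For $\beta>0$ this reads $h^0(\M,\cL)=|\Pf\beta|\rk\bE$, an extension of (\ref{DT}) to reductive groups of the kind obtained by Pantev \cite{Pa}. For degenerate $\beta$ the Euler characteristic is zero, and the rank and slope no longer determine the cohomology.

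The proof uses a trace formula, Proposition \ref{trace}. Its shape was predicted by Fuchs and Schweigert \cite{FS}. Meinrenken \cite{Me} proved a symplectic version, and the use of a Coxeter element to write the phase $\epsilon$ is his. We need a holomorphic version, with the operators normalized by parallel transport, and we prove it by degeneration.

Finally, we show how much survives in positive characteristic.

\begin{thm}\label{charp}
Let the ground field be algebraically closed of any characteristic.
\begin{enumerate}
\item[(a)] Let $\SM=\det^{-1}(0)\subset\M$. Let $\cL$ be a line bundle on $\M$ such that $\cN=j^*\cL|_{A_0}$ is nondegenerate of index $i_0$. Then for all $i$, allowing both sides to be infinite,
$$h^i(\SM,\cL)\cdot h^{i_0}(A_0,\cN)=h^{i+i_0}(\M,\cL)\cdot\deg\rho .$$
\item[(b)] In characteristic $p>0$, Theorem \ref{GL} fails on every curve: for $n=k=p$ and $d=0$, the bundle $\bE$ is not a sum of line bundles.
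\end{enumerate}
\end{thm}

We do not determine the indecomposable summands in positive characteristic.

\bigskip
\leftline{\bf Notation and Conventions.}
\begin{enumerate}
\item[] $H=H^1(C,\ZZ)$, so that $J=H_\RR/H$. The class $\omega=c_1(\theta_\kappa)$ is a unimodular alternating form on $H$. The Poincar\'e bundle is normalized at $o$, and $\Pi_q$ is its restriction to $J\times\{q\}$.

\item[] $S$ is the simply connected cover of $[G,G]$. Its coroot, coweight and weight lattices are $Q^\vee$, $P^\vee$, $P$, and its center is $Z=P^\vee/Q^\vee$.

\item[] $G_0$ is the maximal central torus of $G$, with cocharacter lattice $\Lambda_0$. We write $u\in\Lambda$ as $u'+u_0$ with $u'\in P^\vee$ and $u_0\in\Lambda_0\otimes\mathbb Q$, and identify $\bar\Lambda$ with the lattice of all $u_0$. We put $A_0=J\otimes\Lambda_0$, and $\rho:A_0\to B$ is the natural isogeny.

\item[] For simple $S$, $(\ ,\ )$ is the invariant form for which short coroots have square $2$, and $(\ ,\ )_\ell=\ell(\ ,\ )$. The set of dominant weights of level at most $\ell$ is $P_\ell$, and $\chi_\nu$ is the character of highest weight $\nu$. With $\varrho$ the Weyl vector and $h^\vee$ the dual Coxeter number,
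$$t_\nu=\exp\Big(2\pi i\,\frac{\nu+\varrho}{\ell+h^\vee}\Big),\qquad
D_\nu=\frac{|P/(\ell+h^\vee)Q^\vee|}{\prod_{\text{roots }\alpha}|1-\alpha(t_\nu)|}.$$
In general $\ell$ has one entry for each simple factor, and these definitions apply factor by factor. The {\it level} of $\cL$ is the $\ell$ for which $c_1(j^*\cL)$ restricts to $\omega\otimes(\ ,\ )_\ell$ on $H\otimes Q^\vee$.

\item[] Write $x\in H\otimes P^\vee$ as $\sum_r(a_r\otimes u_r+b_r\otimes v_r)$ in a symplectic basis of $H$. Then $Z_x\subset Z$ is the subgroup generated by the $u_r,v_r$, and $P_\ell^x$ is the set of $\nu\in P_\ell$ such that $zt_\nu$ is conjugate to $t_\nu$ for all $z\in Z_x$. For a fixed Coxeter element $c$,
$$\sigma(u,v)=\Big(\frac{1+c}{1-c}\,u,v\Big)_\ell,\qquad \epsilon(x)=\exp\Big(\pi i\sum_r\sigma(u_r,v_r)\Big).$$
Since $\sigma$ is alternating, $\epsilon$ does not depend on the basis. These notions, and the weights of $S$, are applied to $\Lambda$ through $u\mapsto u'$.

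\item[] The stacks of bundles on $C$ are smooth and have quasi-compact open substacks, stable under twisting, with complements of arbitrarily large codimension. So flat base change and the K\"unneth formula apply in each degree.
\end{enumerate}

\section{Theta bundles and holonomy}

Let $A=Y_\RR/Y$ be an abelian variety and $\beta$ a constant real $(1,1)$-form. We call a holomorphic bundle $E$ on $A$ {\it projectively flat of slope} $\beta$ if it has a hermitian metric with curvature $-2\pi i\beta\cdot{\rm id}$. For $y\in Y$ let $R_E(y)$ be the holonomy along the loop $t\mapsto ty$, and put $\hol_E(y)=\tr R_E(y)$. Integrating the curvature over a triangle gives
\begin{equation}\label{R}
R_E(y_1)R_E(y_2)=e^{\pm\pi i\beta(y_1,y_2)}R_E(y_1+y_2),
\end{equation}
with a fixed sign that will play no role. A line bundle has such a metric, unique up to a constant. The following facts are classical in substance \cite{Ma,Mu}.

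\begin{lem}\label{flat}
Let $E,E'$ be projectively flat of slope $\beta$.
\begin{enumerate}
\item[(a)] $E$ is a direct sum of simple projectively flat bundles, and $\dim\Hom(E,E')$ is the mean value of $\overline{\hol_E}\,\hol_{E'}$ on $Y$. In particular, $\beta$ and $\hol_E$ determine $E$.
\item[(b)] $h^i(A,E)$ is given by the formula of Corollary \ref{coh}, with $Y$ in place of $H\otimes\bar\Lambda$.
\end{enumerate}
\end{lem}

\pf{Proof} (a) The bundle $E^\vee\otimes E'$ is unitary flat, so its holomorphic sections are the invariants of its monodromy. This gives the dimension formula. It also shows that the decomposition of $E$ into irreducible parallel subbundles is a decomposition into simple bundles, and that the characters of distinct simple bundles are orthonormal.

(b) Let $A'\subset A$ be the abelian subvariety with lattice $Y_0$. By (\ref{R}), $R_E|_{Y_0}$ is a representation commuting with all holonomy, so $E$ splits according to its characters. A summand with nontrivial character restricts to a sum of nontrivial flat line bundles on each coset of $A'$, and has no cohomology. The remaining summand is the pullback of a projectively flat bundle $E_1$ on $A/A'$, whose rank is the mean of $\hol_E$ on $Y_0$.

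After pullback by a suitable isogeny the holonomy of $E_1$ is commutative, so $E_1$ becomes a sum of nondegenerate line bundles of index $i_0$. Hence $E_1$ has cohomology only in degree $i_0$, of dimension $|\Pf\beta|\rk E_1$ by Riemann--Roch. The $i$-th direct image of $\cO_A$ on $A/A'$ is trivial of rank $\binom ri$, and the Leray spectral sequence finishes the proof. \qed

Next we recall the facts we need about $S$. We state them for simple $S$; products are handled by the K\"unneth formula. We use the Borel subgroup containing the negative roots. Let $\cP_S$ be the stack of $S$-bundles with Borel reductions at finitely many distinct points $q_i$.

\begin{enumerate}
\item[(A)] $\Pic(\Bun_S)$ is infinite cyclic, with a generator $\cL_1$ such that $\cL_1^{2h^\vee}=\det R\Gamma({\rm ad})^{-1}$. The line bundles on $\cP_S$ are the $\cL(\ell,\mu)=\cL_1^\ell\otimes\bigotimes_i\cO(\mu_i)$, where $\cO(\mu_i)$ is associated with the weight $\mu_i$ and the reduction at $q_i$ \cite{LS}.

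\item[(B)] If $\ell\ge0$ and all $\mu_i\in P_\ell$, then $\cL(\ell,\mu)$ has no higher cohomology \cite{T1}. In every genus $g\ge0$, its space of sections $V_C(\mu)$ has dimension $\sum_{\nu\in P_\ell}D_\nu^{g-1}\prod_i\chi_{\mu_i}(t_\nu)$ \cite{TUY,F,LS}. In particular, global functions are constant.

\item[(C)] For a family of stable pointed curves $X$, these line bundles are defined on the relative stack. Their direct images are vector bundles with fibers $V_X(\mu)$ (\cite{TUY}, \cite[Theorem 1.7]{BF}).

\item[(D)] The sum $\sum_{\lambda\in P_\ell}\chi_\lambda(t_\nu)\overline{\chi_\lambda(t_{\nu'})}$ equals $D_\nu$ if $\nu=\nu'$, and $0$ otherwise. Let $z=\exp(2\pi iu)\in Z$ with $u$ a vertex of the alcove. Then $zt_\nu$ is conjugate to $t_{z\cdot\nu}$, where $z\cdot\nu=w_z\nu+(u,\ )_\ell$ for a Weyl group element $w_z$. Moreover $\chi_{z\cdot0}(t_\nu)=\nu(z)$. These follow from the unitarity and symmetry of the modular $S$-matrix and the action of $Z$ on the alcove; see \cite[\S2]{Me}.
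\end{enumerate}

\begin{lem}\label{seesaw}
In any characteristic, let $\mathcal X$ be $\cP_S$ or $\SM$, and let $A$ be an abelian variety. Every line bundle on $\mathcal X\times A$ is an exterior product.
\end{lem}

\pf{Proof} Since $\mathcal X$ is smooth, it suffices to show that the induced map $\mathcal X\to\Pic(A)$ is constant on points. Take two bundles with the same topological type and determinant. Over $C\setminus o$ they reduce to $T$-bundles that differ by an element of $J\otimes Q^\vee$. They are therefore isomorphic over $C\setminus o$, because a rank two bundle on an affine curve is determined by its determinant (this is the argument of \cite{DS}). So they lie in the image of one Schubert variety of the affine Grassmannian at $o$. Schubert varieties and flag varieties are rational, and hence map to points of $\Pic(A)$. \qed

\section{Twisting by the center}

In this section $S$ is simple and $j$ denotes the map $J\otimes Q^\vee\to\Bun_S$. By (A), $c_1(j^*\cL_1)=\omega\otimes(\ ,\ )$. The maximal torus acts trivially on the fibers of $j^*\cL_1$, because at the trivial bundle its action extends to $S$.

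An element $x\in H\otimes P^\vee$ defines a $Z_x$-torsor $\gamma$ on $C$ with monodromy $\exp(2\pi ix)$. Twisting by $\gamma$ is an automorphism of $\Bun_S$, compatible with translation by $x$ on $J\otimes Q^\vee$. By (A) and (B) it lifts to $\cL_1$, uniquely up to a scalar. Let $U_x$ be the lift that carries the fiber of $j^*\cL_1$ at $0$ to the fiber at $x$ by parallel transport along the segment $[0,x]$. All lifts preserve the connection on $j^*\cL_1$, so on $\cL_1^\ell$ we have
\begin{equation}\label{U}
U_{x_1}U_{x_2}=\exp\big(\pm\pi i\,(\omega\otimes(\ ,\ )_\ell)(x_1,x_2)\big)\,U_{x_1+x_2}.
\end{equation}
Trivializing the $Z_x$-torsor $\gamma$ at the points $q_i$ extends $U_x$ to $\cL(\ell,\mu)$.

\begin{prop}\label{trace}
If all $\mu_i\in P_\ell$, then
$$\tr(U_x\mid V_C(\mu))=\epsilon(x)\,\Sigma(x,\mu),\qquad\text{where}\quad
\Sigma(x,\mu)=\sum_{\nu\in P_\ell^x}D_\nu^{g-1}\prod_i\chi_{\mu_i}(t_\nu).$$
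\end{prop}

Since $\chi_{\mu_i}(zt)=\mu_i(z)\chi_{\mu_i}(t)$, the sum $\Sigma(x,\mu)$ vanishes unless every $\mu_i$ is trivial on $Z_x$. The truth of the proposition is therefore independent of the trivializations. Marked points of weight zero change nothing, and we add them whenever stability requires it. The proof rests on two lemmas.

\begin{lem}\label{class}
The truth of Proposition \ref{trace} depends only on $x$ modulo $H\otimes Q^\vee$.
\end{lem}

\begin{lem}\label{degen}
The trace of $U_x$ is locally constant in families of smooth pointed curves. Let $X$ be a smooth curve near a stable pointed curve $X_0$ with normalization $\tilde X$, and let $x\in H^1(X_0,P^\vee)$ have pullback $\tilde x$ to $\tilde X$. Trivialize $\gamma$ at both branches of the $r$-th node, and let $z_r\in Z$ be the resulting gluing element. Then
$$\tr(U_x\mid V_X(\mu))=\sum_{\lambda}\ \prod_r\lambda_r(z_r)\cdot\tr\big(U_{\tilde x}\mid V_{\tilde X}(\mu,\lambda,\lambda^*)\big),$$
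where $\lambda$ assigns a weight $\lambda_r\in P_\ell$ to one branch of each node and its dual to the other.
\end{lem}

\pf{Proof of Proposition \ref{trace}} The mapping class group surjects onto ${\rm Sp}(2g,\ZZ)$. By the two lemmas we may therefore change the curve, move $x$ by ${\rm Sp}(2g,\ZZ)$, and change $x$ modulo $H\otimes Q^\vee$.

If $Z_x$ is cyclic, we can arrange that $x=a_1\otimes u$. Otherwise $S={\rm Spin}(4m)$ and $Z_x=Z\simeq(\ZZ/2)^2$. In standard coordinates let $u=(\frac12,\dots,\frac12)$, and let $v$ be a coordinate vector with $cv=-v$. Such a vector exists because $c$ is a product of negative cycles of lengths $2m-1$ and $1$. Then $u$ and $v$ generate $Z$, and
$$(u,v)=\tfrac12,\qquad \sigma(u,v)=0 .$$
By Witt's theorem modulo $2$, we can arrange that $x$ is $a_1\otimes u+a_2\otimes v$ or $a_1\otimes u+b_1\otimes v$. For all these representatives $\epsilon(x)=1$.

\medskip
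{\it Case 1: $x=\sum_r a_r\otimes u_r$.} Degenerate to an irreducible rational curve $X_0$ with $g$ nodes such that the $a_r$ span $H^1(X_0,\ZZ)$. Then $U_{\tilde x}=1$, and the $z_r$ generate $Z_x$. By Lemma \ref{degen} and (B), the trace is
$$\sum_\nu D_\nu^{-1}\prod_i\chi_{\mu_i}(t_\nu)\ \prod_{r=1}^g\ \sum_{\lambda\in P_\ell}\chi_\lambda(z_rt_\nu)\overline{\chi_\lambda(t_\nu)}.$$
By (D) this equals $\Sigma(x,\mu)$.

\medskip
{\it Case 2: $x=a_1\otimes u+b_1\otimes v$.} Let $X_1$ be an elliptic curve with one marked point. By (D) there are unique numbers $c_\nu$ such that
$$\tr(U_x\mid V_{X_1}(\lambda))=\sum_\nu c_\nu\chi_\lambda(t_\nu)\qquad\text{for all }\lambda\in P_\ell .$$
Degenerate $C$ to the union of $X_1$ and a curve of genus $g-1$ that carries the marked points. By Lemma \ref{degen}, (B) and (D),
$$\tr(U_x\mid V_C(\mu))=\sum_\nu c_\nu D_\nu^{g-1}\prod_i\chi_{\mu_i}(t_\nu).$$
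We must show that $c_\nu$ is $1$ on $P_\ell^x$ and $0$ elsewhere.

Consider the class $(a_1+a_2)\otimes u+(b_1+b_2)\otimes v$ in genus $2$, with one marked point of weight $\lambda$. Degenerating to a chain $X_1\cup\PP^1\cup X_1$ shows that its trace is $\sum_\nu c_\nu^2D_\nu\chi_\lambda(t_\nu)$. This class is congruent modulo $H\otimes Q^\vee$ to $(a_1+a_2)\otimes u+(b_1-b_2)\otimes v$, which falls under Case 1 after a change of symplectic basis. By (\ref{U}) the two traces agree up to a factor of modulus $1$ independent of $\lambda$. Hence
$$|c_\nu|=1\ \text{ for }\nu\in P_\ell^x,\qquad c_\nu=0\ \text{ otherwise.}$$
It now suffices to prove that $\sum_\nu c_\nu=\tr(U_x\mid V_{X_1}(0))$ equals $|P_\ell^x|$.

Let $z_u,z_v\in Z$ be the classes of $u,v$, and let $\varpi_r$ be the sum of the first $r$ coordinate vectors. The element $z_v$ swaps the two nodes at each end of the affine Dynkin diagram. So it fixes the weights
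$$\lambda=\sum_{r=1}^{2m-1}n_r\varpi_r,\qquad n_r\ge0,\quad\sum n_r=\ell/2 .$$
We may assume that $\ell$ is even and positive: for odd $\ell$ the set $P_\ell^x$ is empty, and $\ell=0$ is trivial. On these weights $z_u$ acts by reversing the sequence $(n_r)$, and $\lambda(z_u)=\prod_r(-1)^{rn_r}$.

A general $S$-bundle on $X_1$ lies in the image of $j$. So $V_{X_1}(0)$ embeds in the Weyl invariant sections of $j^*\cL_1^\ell$. The sections of $j^*\cL_1^\ell$ have the classical basis of theta series $\vartheta_\lambda$, $\lambda\in P/\ell Q^\vee$, which the Weyl group permutes. The orbit sums are indexed by $P_\ell$, so by (B) they form a basis of $V_{X_1}(0)$. Up to signs of $u$ and $v$, which do not matter here, $U_{a_1\otimes u}$ multiplies $\vartheta_\lambda$ by $\lambda(z_u)$, and $U_{b_1\otimes v}$ sends it to $\vartheta_{\lambda+\ell v}$. By (\ref{U}), $U_x=(-1)^{\ell/2}U_{a_1\otimes u}U_{b_1\otimes v}$. Therefore
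$$\tr(U_x\mid V_{X_1}(0))=\sum_{(n_r)}\ \prod_r(-1)^{(r+1)n_r}.$$
This is the coefficient of $t^{\ell/2}$ in
$$\frac1{(1-t)^m(1+t)^{m-1}}=\frac1{(1-t)(1-t^2)^{m-1}}.$$
The right side counts the palindromic sequences $(n_r)$, that is, the elements of $P_\ell^x$. \qed

\pf{Proof of Lemma \ref{class}} The group $H\otimes Q^\vee$ is generated by the elements $q=y\otimes\alpha^\vee$ with $\alpha^\vee$ a coroot. The operator $U_q$ on $\cL_1$ is the scalar $\hol_{j^*\cL_1}(q)$. Restricting to the root ${\rm SL}(2)$ shows that on $J\otimes\alpha^\vee$ the bundle $j^*\cL_1$ is a power of $\theta_\kappa\otimes(-1)^*\theta_\kappa$. Hence $U_q=1$, and (\ref{U}) gives
$$U_{x+q}=\exp\big(\pm\pi i(\omega\otimes(\ ,\ )_\ell)(q,x)\big)U_x,\qquad
\epsilon(x+q)=\exp\big(\pi i(\omega\otimes\sigma)(q,x)\big)\epsilon(x).$$
If $P_\ell^x$ is empty, the proposition says that the trace vanishes, and we are done.

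Otherwise let $u\in P^\vee$ represent an element $z\in Z_x$. Since $z\cdot\nu=\nu$ for some $\nu$, (D) shows that $(u,\ )_\ell$ lies in the root lattice. Equivalently, $(P^\vee,u)_\ell\subset\ZZ$. Also $(1-c)^{-1}Q^\vee=P^\vee$ \cite[\S2]{Me}. Thus
$$\sigma(\alpha^\vee,u)=2\big((1-c)^{-1}\alpha^\vee,u\big)_\ell-(\alpha^\vee,u)_\ell$$
is an integer congruent to $(\alpha^\vee,u)_\ell$ modulo $2$. So $U_x$ and $\epsilon(x)$ change by the same sign. \qed

\pf{Proof of Lemma \ref{degen}} We first characterize $U_x$ algebraically. The Chevalley involution of $S$ inverts the maximal torus and acts on $\Bun_S$. Let $\iota$ be its lift to $\cL_1$ that is the identity at the trivial bundle. Let $\eta$ be the flat torus bundle with monodromy $\exp(\pi ix)$. It has finite order, and $\eta^{-1}\gamma=\eta$. On $j^*\cL_1$, the map $U_x\iota$ preserves the connection and reverses the segment $[0,x]$. It carries the initial value of a parallel section to its final value, so it fixes the value at the midpoint. Hence:
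\begin{quote}
$(*)$\quad $U_x$ is the unique lift $U$ such that $U\iota$ acts trivially on the fiber of $\cL_1$ at $\eta$.
\end{quote}

Consider a family of stable pointed curves over a smooth curve $\Delta$, smooth away from a point $0\in\Delta$. After an \'etale base change, $\eta$, $\gamma$ and the trivializations at the marked points extend from the fiber $X_0$ to the family. The relative stack of $S$-bundles is smooth. Its fiber over $0$ is irreducible, because
$$\phi:\Bun_S(X_0)\to\Bun_S(\tilde X)$$
is a fibration whose fiber is a product of copies of $S$. So a line bundle that is trivial on the generic fiber becomes trivial after shrinking $\Delta$ around $0$.

This has two consequences. First, twisting by $\gamma$ and the Chevalley involution lift to $\cL_1$ over $\Delta$, and $(*)$ defines $U_x$ on the whole family. Second, the relation $\cL_1^{2h^\vee}=\det R\Gamma({\rm ad})^{-1}$ holds on $X_0$. The group $S$ has no nontrivial line bundles and no nonconstant units, so line bundles descend along $\phi$. It follows that $\cL_1$ on $\Bun_S(X_0)$ is the pullback of the product of the generators on the components of $\tilde X$. By $(*)$, $U_x$ is then the pullback of $U_{\tilde x}$.

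Now $U_x$ acts on the vector bundle of (C). It has finite order, by (\ref{U}) and the proof of Lemma \ref{class}. Hence its trace is constant on $\Delta$. On $X_0$, the Peter--Weyl decomposition of $\phi_*\cO$ gives
$$V_{X_0}(\mu)=\bigoplus_\lambda V_{\tilde X}(\mu,\lambda,\lambda^*).$$
By (B) and (D), the terms with all $\lambda_r\in P_\ell$ already account for the whole dimension. Twisting by $\gamma$ multiplies the gluing at the $r$-th node by $z_r$. With a suitable ordering of the branches, $U_x$ therefore acts on the $\lambda$-summand as $\prod_r\lambda_r(z_r)\,U_{\tilde x}$. \qed

Both sides of Proposition \ref{trace} are multiplicative, so it holds for products of simple groups as well.

\section{A Galois covering}

We adapt the tensor product covering of \cite{DT} to $G$, and keep track of the action of the deck transformations. Let $\cP$ be the stack of topologically trivial $G$-bundles with Borel reductions at the $q_i$. Let $j:J\otimes\Lambda\to\cP$ and $\det:\cP\to B$ be the natural maps. If $\Sigma(x,\mu)\ne0$, then each $\mu_i(x)$ lies in $H$, and we put
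$$\psi(x)=\prod_i\hol_{\Pi_{q_i}}(\mu_i(x)).$$

\begin{prop}\label{par}
Let $\cL$ be a line bundle on $\cP$ on which $G_0$ acts trivially. Suppose that its pullback to $\cP_S$ is $\cL(\ell,\mu)$, with $\ell\ge0$ and all $\mu_i\in P_\ell$. Then $R^i\det_*\cL=0$ for $i>0$, and $\bE=\det_*\cL$ is projectively flat. Its slope is the restriction of $c_1(j^*\cL)$ to $H_\RR\otimes\Lambda_0$, and
$$\hol_\bE(y)=\frac1{|\pi_1[G,G]|^{2g}}\sum_{x\mapsto y}\hol_{j^*\cL}(x)\,\psi(x)^{-1}\epsilon(x)\,\Sigma(x,\mu).$$
The sum is taken as in Theorem \ref{G}, omitting the terms with $\Sigma(x,\mu)=0$.
\end{prop}

\pf{Proof} The kernel of $S\times G_0\to G$ is $K=\Lambda/(Q^\vee\oplus\Lambda_0)$. Let $\Gamma=H\otimes K$ be the group of $K$-torsors trivialized at $o$. Extension of structure group gives a commutative diagram
$$\begin{array}{ccc}
\cP_S\times A_0&\stackrel{\tau}{\longrightarrow}&\cP\\
\downarrow&&\downarrow\\
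A_0&\stackrel{\rho}{\longrightarrow}&B ,
\end{array}$$
in which $\tau$ is invariant under twisting by $\Gamma$. A topologically trivial $G$-bundle lifts to $S\times G_0$, and its lifts differ by $K$-torsors. Thus $\tau$ is a Galois covering up to central automorphisms. Precisely, the quotient of $\cP_S\times A_0\times BG_0$ by $\Gamma$ is a $K$-gerbe over $\cP$.

By Lemma \ref{seesaw}, $\tau^*\cL=\cL(\ell,\mu)\boxtimes\cN$ with $\cN=j^*\cL|_{A_0}$. The groups $K$ and $G_0$ act trivially on this bundle. Writing $V=V_C(\mu)$, we obtain from (B)
$$R\det{}_*\cL=(V\otimes\rho_*\cN)^\Gamma .$$
The group $\Gamma$ acts on $A_0$ through its quotient $\ker\rho$, with kernel $\Gamma_0=H\otimes\pi_1[G,G]$. So $\bE$ is the descent of $V^{\Gamma_0}\otimes\cN$ along $\rho$.

Each element of $\Gamma$ acts on $V\otimes\cN$ as the tensor product of an operator on $V$ and an isometric lift of a translation to $\cN$. These operators on $V$ form a finite group modulo scalars of modulus $1$, so they preserve a hermitian form. The resulting metric descends, and $\bE$ is projectively flat of the stated slope.

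To compute the holonomy, let $x=x'+x_0\in H\otimes\Lambda$ lift $y$, so that $x_0=y$. Let $U'$ and $U_0$ be the lifts of the corresponding twist and translation to $\cL(\ell,\mu)$ and $\cN$, normalized by parallel transport along $[0,x']$ and $[0,x_0]$. Restricted to torus bundles, $\tau$ is the isogeny $(J\otimes Q^\vee)\times A_0\to J\otimes\Lambda$ with kernel $\Gamma$. The fibers of $\tau^*\cL$ at $0$ and at $x$ are both equal to $(j^*\cL)_0$. The deck transformation $[x]$ induces the identity between them, whereas parallel transport induces multiplication by $\hol_{j^*\cL}(x)$. Hence
$$[x]=\hol_{j^*\cL}(x)^{-1}\,U'\otimes U_0 .$$
The holonomy of $\bE$ along $y$ is parallel transport in $V^{\Gamma_0}\otimes\cN$ from $0$ to $x_0$, followed by $[x]^{-1}$. Therefore
$$R_\bE(y)=\hol_{j^*\cL}(x)\,U'^{-1}\quad\text{on }V^{\Gamma_0}.$$
The trace on $V^{\Gamma_0}$ is the average of the traces on $V$ as $x$ runs over its $\Gamma_0$-coset, that is, over the lifts of $y$ modulo $H\otimes Q^\vee$.

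Finally, $U'$ is a multiple of $U_{x'}$. If $\Sigma(x,\mu)=0$, then $\tr U'^{-1}=0$ by Proposition \ref{trace}. Otherwise $U'=\psi(x)U_{x'}$. Indeed, $j^*\cO(\mu_i)$ is the pullback of $\Pi_{q_i}$ under $\mu_i:J\otimes Q^\vee\to J$, which maps $[0,x']$ to the closed loop $\mu_i(x)$. Since $\tr U_{x'}^{-1}=\tr U_{-x'}=\epsilon(x)\Sigma(x,\mu)$, the formula follows. \qed

\section{Proof of Theorems 1 and 2}

\pf{Proof of Theorem \ref{G} and Corollary \ref{coh}} Choose the positive roots so that $-\delta$ is dominant. Then $-\delta'$ is a vertex of the alcove. Let $\cP$ have the single marked point $q_1=o$. The Hecke modification of type $\delta$ along the flag is a morphism $\mathsf h:\cP\to\M$, compatible with $j$ and $\det$. It is a fibration in flag varieties, so $R\mathsf h_*\mathsf h^*\cL=\cL$, and we may replace $\cL$ by $\mathsf h^*\cL$.

Let $\cL(\ell,\mu)$ be the pullback of $\mathsf h^*\cL$ to $\cP_S$. For each simple factor, its degrees on the Schubert lines of the affine flag variety at $o$ are the numbers $\mu(\alpha^\vee)$, for $\alpha$ simple, and $\ell-\mu(\tilde\alpha^\vee)$, for $\tilde\alpha$ the highest root. The map $\mathsf h$ contracts the lines of all affine simple roots that vanish at the vertex $-\delta'$. Hence $\mu=-(\delta',\ )_\ell$, which lies in $P_\ell$. By (D), $\chi_\mu(t_\nu)=e^{-2\pi i\nu(\delta)}$.

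Replacing $\nu$ by its dual preserves $P_\ell^x$ and $D_\nu$, and changes the sign of this exponent. Also $\psi=1$, since $\Pi_o$ is trivial. Theorem \ref{G} now follows from Proposition \ref{par}, and the corollary from Lemma \ref{flat}(b). \qed

\pf{Proof of Theorem \ref{GL}} Sections of $\theta_F^k$ on a fixed-determinant stack and on its moduli space coincide \cite{BL,T2}. So we may compute $\bE$ from Theorem \ref{G} with $G={\rm GL}(n)$, $\Lambda=\ZZ^n$ and $B=J$.

By our choice of $\det F$, the class of $F$ in $K(C)$ is $\frac nh[\kappa]$ plus a multiple of $[\cO_o]$. As $\Pi_o$ is trivial,
$$j^*\theta_F^k=\theta_\kappa^\ell\boxtimes\cdots\boxtimes\theta_\kappa^\ell\quad\text{on }J^n .$$
Thus the level is $\ell$, and $\bE$ has slope $\frac\ell n\omega=\frac ba\omega$. Write $\varphi=\hol_{\theta_\kappa}$. By \cite[\S4.7]{BiL} and Riemann's singularity theorem,
\begin{equation}\label{arf}
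\varphi(y)=(-1)^{h^0(\kappa)+h^0(\kappa\otimes L_{y/2})},
\end{equation}
where $L_{y/2}$ is the $2$-torsion point $y/2$ of $J$. The group ${\rm SL}(n)$ is simply connected, so the outer sum in Theorem \ref{G} has one term. We take $x=(y,0,\dots,0)$. Then $\epsilon(x)=1$, and $Z_x$ is cyclic of order $m$, the order of $y$ in $H/nH$.

We now evaluate the inner sum. Write $\nu\in P_\ell$ as a partition with $\nu_n=0$. The sets $I=\{\nu_r+n-r\}$ are exactly the $n$-element subsets of $\ZZ/N$ containing $0$. Up to a common factor, the eigenvalues of $t_\nu$ are the $\zeta^u$ with $u\in I$, where $\zeta=e^{2\pi i/N}$. So $\nu\in P_\ell^x$ if and only if $m\mid N$ and $I+N/m=I$. Using $\prod_{v\ne u}|\zeta^u-\zeta^v|=N$, we find
$$D_\nu=\frac nN\prod_{u\in I,\ v\notin I}|\zeta^u-\zeta^v|,\qquad
e^{-2\pi i\nu(\delta)}=(-1)^{d(n-1)}\exp\Big(\frac{2\pi id}n\sum_{u\in I}u\Big).$$
Both expressions are invariant under translating $I$, because $dN/n$ is an integer. We may therefore drop the condition $0\in I$ at the cost of a factor $n/N$. The inner sum is thus $s_m$ if $m\mid e$, and $0$ otherwise.

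The condition $m\mid e$ means that $y\in aH$. Hence $\hol_\bE$ vanishes outside $aH$, and
\begin{equation}\label{holE}
\hol_\bE(ay)=\varphi(y)^{a\ell}\,s_{m(y)},
\end{equation}
where $m(y)$ is the order of $y$ in $H/eH$.

Next let $W$ be a simple projectively flat bundle of slope $\frac ba\omega$. By (\ref{R}), the operators $R_W(ay)$ are central, hence scalar. For $y\notin aH$, the operator $R_W(y)$ is conjugate to a nontrivial multiple of itself, so it has trace zero. Since $|\hol_W|^2$ has mean $1$, the rank of $W$ is $a^g$. Its pullback under multiplication by $a$ is a sum of copies of one line bundle $\theta_\kappa^{ab}\otimes\xi$, and
$$\hol_W(ay)=a^g\varphi(y)^{ab}\hol_\xi(y).$$
So $\xi$ determines $W$. Every $\xi$ occurs, as one sees by taking a simple summand of the direct image of $\theta_\kappa^{ab}\otimes\xi$. These are the bundles $W_\xi$, and $h^0(W_\xi)=b^g$ by Lemma \ref{flat}(b).

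Comparing with (\ref{holE}), the multiplicities of the $W_\xi$ in $\bE$ satisfy
$$\sum_\xi m_\xi\hol_\xi(y)=a^{-g}\varphi(y)^{ab(e-1)}s_{m(y)}.$$
The right side is periodic modulo $eH$, so only $\xi$ with $\xi^e=\cO$ occur. Put $c_f=\sum_{r\mid f}{\rm mob}(f/r)s_{e/r}$. By M\"obius inversion, $s_{m(y)}$ is the sum of the $c_f$ over those $f\mid e$ with $y\in fH$. Fourier inversion now gives
$$m_\xi=a^{-g}\sum_{f\mid e}\frac{c_f}{f^{2g}}\cdot\Big(\text{mean of }\ \overline{\hol_{\xi^f}}\ \varphi^{abf(e-1)}\text{ on }H\Big).$$
If the exponent $abf(e-1)$ is even, the mean is $w_f(\xi)$ by orthogonality of characters. If it is odd, the mean vanishes unless $\xi^{2f}=\cO$, because $\varphi$ is periodic modulo $2H$. In that case we are averaging the character of $\theta_{\kappa\otimes\xi^f}$. The even theta characteristics outnumber the odd ones by $2^g$, so by (\ref{arf}) the mean is again $w_f(\xi)$. \qed

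Here are three special cases.
\begin{enumerate}
\item[i)] (Rank two) For $n=\ell=2$ we have $s_2=(-1)^d2^{g-1}$ and $s_1=2^{2g-1}+s_2$. So $\bE$ is the sum of the $\theta_{\kappa'}$ over the theta characteristics $\kappa'$ with the parity of $d$. This agrees with the bases found by Beauville \cite{B1}.

\item[ii)] (Prime rank) If $n$ is an odd prime not dividing $d$, then $s_n=(k+1)^{(n-1)(g-1)}$, as in \cite{B2}, and
$$\bE\simeq\theta_\kappa^k\otimes\Big(\cO^{\oplus s_n}\oplus\bigoplus_{\xi^n=\cO}\xi^{\oplus(s_1-s_n)/n^{2g}}\Big).$$

\item[iii)] (The level $k=h$) Here the two spaces in (\ref{DT}) have the same dimension, and $W_\xi=\theta_\kappa\otimes\xi$. The restriction map $H^0(M(n,d),\theta_F^h)\to H^0(SM(n,L),\theta_F^h)$ has corank $\sum m_\xi$, summed over the $\xi$ for which the section of $\theta_\kappa\otimes\xi$ vanishes at $L(-do)$.
\end{enumerate}

\section{Positive characteristic}

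The isogeny $\rho$ may now be inseparable, so $\rho_*\cO$ need not split into line bundles as it does in \cite{DT}. A filtration is enough for the dimension formula.

\pf{Proof of Theorem \ref{charp}} (a) Twisting by $G_0$-bundles identifies $\SM\times A_0$ with $\M\times_BA_0$. By Lemma \ref{seesaw}, $\cL$ pulls back to $\cL|_{\SM}\boxtimes\cN$. Put $V^i=H^i(\SM,\cL)$ and $E=R^i\det_*\cL$. Flat base change gives
$$\rho^*E=V^i\otimes\cN .$$
The descent datum makes $V^i$ a representation of the part of the theta group scheme of $\cN$ that lies over $\ker\rho$. Such a representation is a union of finite-dimensional ones. Cohomology on $B$ commutes with unions, so we may suppose that $\dim V^i<\infty$.

A homogeneous bundle $Q$ on $B$ is filtered by line bundles in $\Pic^0(B)$ \cite{Mu}. Hence $\rho^*(E\otimes Q)$ has cohomology only in degree $i_0$. The bundle $Q'=\rho_*\cO/\cO$ is homogeneous, and there is an exact sequence
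$$0\to E\otimes Q\to\rho_*\rho^*(E\otimes Q)\to E\otimes Q\otimes Q'\to0 .$$
By induction on $t$, we get $H^t(E\otimes Q)=0$ for all $t<i_0$ and all homogeneous $Q$. The same argument for $E^\vee$, with Serre duality, gives the vanishing for $t>i_0$. By Riemann--Roch,
$$h^{i_0}(B,E)\cdot\deg\rho=\dim V^i\cdot h^{i_0}(A_0,\cN).$$
The Leray spectral sequence of $\det$ has a single nonzero column, so $H^{i+i_0}(\M,\cL)=H^{i_0}(B,E)$.

(b) Here $\rho$ is multiplication by $p$. As above, $\rho^*\bE=V\otimes\cN$, where $V$ is the space of sections of $\theta_F^p$ over the semistable bundles with trivial determinant. Suppose that $\bE$ is a sum of line bundles. Then $V$ is a sum of lines stable under the theta group, so $J[p]$ acts on $\PP V$ through a torus. The unipotent part $U$ of the group scheme $J[p]$ is nontrivial. It must act trivially on $\PP V$, and so it preserves the divisor of every section in $V$.

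Choose general line bundles $M_1,\dots,M_p$ of degree $g-1$. The sum of the divisors $\{h^0(E\otimes M_r)\ne0\}$ is the divisor of such a section. Pull it back to the abelian variety of split bundles $L_1\oplus\dots\oplus L_p$ with $L_t\in J$ and $\bigotimes L_t=\cO$, on which $U$ acts by diagonal translation. The pullback is reduced, with components $\{h^0(L_t\otimes M_r)\ne0\}$. Since the $M_r$ are general, no point of $U$ carries one component to another. So $U$ preserves each component, and hence a theta divisor on $J$. This is impossible, because the polarization is principal. \qed

\begin{thebibliography}{TUY}
\bibitem[AM]{AM} J. E. Andersen and G. Masbaum, Involutions on moduli spaces and refinements of the Verlinde formula, Math. Ann. 314 (1999).
\bibitem[B1]{B1} A. Beauville, Fibr\'es de rang deux sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta II, Bull. Soc. Math. France 119 (1991).
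\bibitem[B2]{B2} A. Beauville, The Verlinde formula for ${\rm PGL}(p)$, arXiv:alg-geom/9609017.
\bibitem[BL]{BL} A. Beauville and Y. Laszlo, Conformal blocks and generalized theta functions, Comm. Math. Phys. 164 (1994).
\bibitem[Be]{Be} P. Belkale, The strange duality conjecture for generic curves, J. Amer. Math. Soc. 21 (2008).
\bibitem[BF]{BF} P. Belkale and N. Fakhruddin, Triviality properties of principal bundles on singular curves, Algebr. Geom. 6 (2019); arXiv:1509.06425.
\bibitem[BiL]{BiL} C. Birkenhake and H. Lange, {\it Complex Abelian Varieties}, 2nd ed., Springer, 2004.
\bibitem[Bl]{Bl} C. Blanchet, A spin decomposition of the Verlinde formulas for type A modular categories, Comm. Math. Phys. 257 (2005).
\bibitem[DT]{DT} R. Donagi and L. W. Tu, Theta functions for ${\rm SL}(n)$ versus ${\rm GL}(n)$, Math. Res. Lett. 1 (1994); arXiv:alg-geom/9303004.
\bibitem[DS]{DS} V. Drinfeld and C. Simpson, $B$-structures on $G$-bundles and local triviality, Math. Res. Lett. 2 (1995).
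\bibitem[F]{F} G. Faltings, A proof for the Verlinde formula, J. Algebraic Geom. 3 (1994).
\bibitem[FS]{FS} J. Fuchs and C. Schweigert, The action of outer automorphisms on bundles of chiral blocks, Comm. Math. Phys. 206 (1999).
\bibitem[LS]{LS} Y. Laszlo and C. Sorger, The line bundles on the moduli of parabolic $G$-bundles over curves and their sections, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).
\bibitem[MO]{MO} A. Marian and D. Oprea, The level-rank duality for non-abelian theta functions, Invent. Math. 168 (2007).
\bibitem[Ma]{Ma} Y. Matsushima, Heisenberg groups and holomorphic vector bundles over a complex torus, Nagoya Math. J. 61 (1976).
\bibitem[Me]{Me} E. Meinrenken, Verlinde formulas for nonsimply connected groups, arXiv:1706.04045.
\bibitem[Mu]{Mu} S. Mukai, Semi-homogeneous vector bundles on an abelian variety, J. Math. Kyoto Univ. 18 (1978).
\bibitem[O1]{O1} D. Oprea, A note on the Verlinde bundles on elliptic curves, arXiv:0709.0023.
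\bibitem[O2]{O2} D. Oprea, The Verlinde bundles and the semihomogeneous Wirtinger duality, J. Reine Angew. Math. 654 (2011); arXiv:0812.4962.
\bibitem[Pa]{Pa} T. Pantev, Comparison of generalized theta functions, Duke Math. J. 76 (1994).
\bibitem[Po]{Po} M. Popa, Verlinde bundles and generalized theta linear series, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[T1]{T1} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, Invent. Math. 134 (1998).
\bibitem[T2]{T2} C. Teleman, The quantization conjecture revisited, Ann. of Math. 152 (2000).
\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math. 19 (1989).
\end{thebibliography}

\end{document}
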